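\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{defi}[equation]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Deg}{Deg}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
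\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}

\title[The Skolem--Mahler--Lech question for division rings]
{The Skolem--Mahler--Lech question for division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic zero, the zeros of a linear recurrence
form an eventually periodic set.  We show that this is false over
division rings of characteristic zero, which answers a question of
Duarte.  Let $Z$ be any nonempty set of positive integers in which each
element is at least four times the preceding one.  In every
characteristic we construct a division ring with nonzero elements
$x,y,z$ such that $x^n+y^n=z^n$ exactly when $n\in Z$.  Thus Derksen's
description of zero sets by finite automata also fails for division
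rings.  With more terms, every lacunary set occurs as a zero set in
characteristic zero.  The division rings are endomorphism rings of simple
objects in quotients of tilted categories of coherent sheaves.
\end{abstract}


\maketitle


\section{Introduction}

A sequence $(u_n)_{n\ge0}$ in a division ring $D$ is a \emph{linear
recurrence of order at most $m$} if there are $a_1,\dots,a_m\in D$ with
\[
u_{n+m}=a_1u_{n+m-1}+\dots+a_mu_n\qquad(n\ge0).
\]
Its \emph{zero set} is $\{n:u_n=0\}$.  For commutative $D$ of
characteristic zero, the possible zero sets were determined by
Skolem \cite{Skolem}, Mahler \cite{Mahler} and Lech \cite{Lech}.

\begin{thm}
\label{SML}
The zero set of a linear recurrence over a field of characteristic zero
is the union of a finite set and finitely many arithmetic progressions.
\end{thm}

Lech observed that the hypothesis on the characteristic is needed: in
$\bF_p(x,y)$, the sequence $(x+y)^n-x^n-y^n$ vanishes exactly when $n$ is
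a power of $p$.  Derksen \cite{Derksen} described the zero sets over
fields of characteristic $p$, and showed in particular that they are
recognized by finite automata.

All these results concern commutative coefficients.  Duarte
\cite[Questions~1 and~3]{Duarte} asked whether they extend to division
rings.  He allows the recurrence to be twisted by an automorphism; when
the automorphism is the identity, the problem is the following.

\begin{question}
\label{question}
Let $(u_n)$ be a linear recurrence over a division ring $D$.  If $D$ has
characteristic zero, must the zero set of $(u_n)$ be the union of a
finite set and finitely many arithmetic progressions?  If $D$ has
positive characteristic, must the zero set be recognized by a finite
automaton?
\end{question}

The first part has an affirmative answer when $D$ is finite-dimensional
over its center, and for recurrences over a right discrete valuation ring
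with finite residue field \cite[Theorems~2 and~3]{Duarte}.  Both cases
are reduced to Theorem~\ref{SML} by passing to matrices over a field.  We
know of no earlier counterexample to either part.

We will answer both parts in the negative, using power sums
$u_n=\sum_{i=1}^m c_i\lambda_i^n$ with central coefficients $c_i$.  Such
a sequence is a linear recurrence of order at most $m$, because the $m+1$
vectors $(\lambda_1^j,\dots,\lambda_m^j)$ with $0\le j\le m$ are left
linearly dependent.  Recall that $S\subset\Z$ is an \emph{interpolation
set} if every bounded function $S\to\bC$ extends to an almost periodic
function on $\Z$, that is, to a uniform limit of finite sums
$\sum_l\gamma_lt_l^n$ with $|t_l|=1$.

\begin{thm}
\label{main}
Let $k$ be a field, let $m\ge3$, let $c_1,\dots,c_m\in k^\times$, and let
$Z=\{n_1<n_2<\cdots\}$ be a nonempty set of positive integers.  Suppose
that one of the following holds:
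\begin{enumerate}
\item[(a)] each ratio $n_{j+1}/n_j$ is at least $2+\frac{2}{m-2}$;
\item[(b)] $Z$ is infinite, $n_1=1$, and each ratio $n_{j+1}/n_j$ is an
integer which is at least $\frac{m}{m-2}$;
\item[(c)] $k$ has characteristic zero, $Z\cup\{0\}$ is an interpolation
set, and $m$ is sufficiently large in terms of $Z$.
\end{enumerate}
Then there are a division ring $D$ containing $k$ in its center, and
elements $\lambda_1,\dots,\lambda_m\in D^\times$, such that for every
nonzero integer $n$ we have
\[
c_1\lambda_1^n+\dots+c_m\lambda_m^n=0\quad\Longleftrightarrow\quad n\in Z.
\]
\end{thm}

For $m=3$, condition (a) asks that the ratios be at least $4$.  There are
uncountably many such sets $Z$.  Hence, in every characteristic, the zero
set of a recurrence of order three need not even be computable.  The
order cannot be lowered, since the conclusion of Theorem~\ref{SML} holds
for recurrences of order two over any division ring
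(Proposition~\ref{sparse}).

The set $Z$ is called \emph{lacunary} if $\inf_j n_{j+1}/n_j>1$.
Strzelecki \cite{Strzelecki} proved that every lacunary set is an
interpolation set (see also \cite[Chapter~1]{GH}).  If $Z$ is lacunary
then so is the translate of $Z\cup\{0\}$ by $1$.  Thus (c) applies to
\emph{every} lacunary set.

Part (b) reproduces Lech's example in characteristic zero, even for
composite bases, with exactly one exception.

\begin{cor}
\label{dream}
Let $q\ge2$ be an integer.  There is a division ring of characteristic
zero with elements $x,y$ such that
\[
\{n\ge1:(x+y)^n=x^n+y^n\}=\{1,q,q^2,\dots\}
\]
if and only if $q\ne2$.
\end{cor}

The same method gives denser zero sets.

\begin{thm}
\label{sums}
Let $k$ be a field, let $m\ge3$, let $c_1,\dots,c_m\in k^\times$, and let
$Z=\{n_1<n_2<\cdots\}$ be a nonempty set of positive integers with
$n_{j+1}/n_j\ge m+1$ for all $j$.  Then there are a division ring $D$
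containing $k$ in its center, and $\lambda_1,\dots,\lambda_m\in
D^\times$, such that $\sum_ic_i\lambda_i^n$ vanishes whenever $n$ is a
sum of exactly $m-2$ elements of $Z$, and vanishes only if $n$ is a sum
of at most $m-2$ elements of $Z$.
\end{thm}

If $Z$ consists of the powers of $m+1$, then the number of zeros up to
$N$ lies between two positive multiples of $(\log N)^{m-2}$.

The idea of the proof is easiest to see when $m=3$.  The values of a
linear polynomial $g(s)$ at three points $s_1,s_2,s_3$ satisfy a fixed
linear relation.  So we look for linear polynomials $g_n\in D[s]$, one
for each $n\in Z$, whose values at $s_i$ are fixed multiples of
$\lambda_i^n$.  An ultraproduct reduces this to the case of a finite set
$Z$.  We then regard the $g_n$ as the fiber coordinates on a sum of
copies of $\OO(1)$ over $\bP^1$, and we blow up a copy of the monomial
curve $t\mapsto(t^n)_{n\in Z}$ in each of three fibers.  On the resulting
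variety we declare $\OO(1)$ and the three exceptional divisors to have
degree one, as they would on a line.  If no effective divisor has
negative degree, then there is a division ring $D$ over which sections
of $\OO(1)$ do become linear polynomials.  That positivity condition
follows from an upper bound for the multiplicity of a polynomial along
the monomial curve, and this is where the sparseness of $Z$ is used.

Our division rings are modeled on the one introduced by Colmez
\cite{Colmez} in $p$-adic Hodge theory, as described by Le Bras
\cite{LeBras} through a tilt of the category of coherent sheaves on the
Fargues--Fontaine curve.  We replace the degree on a curve by a degree
function on a variety of higher dimension, as in the theory of stability
with respect to movable classes \cite{CP}.  The general principle that
integer-valued rank functions give division rings goes back to Cohn,
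Malcolmson and Schofield; see \cite{Schofield}.

Section~\ref{division} constructs a division ring from a degree function.
Section~\ref{reductions} contains the passage to the limit and two lemmas
on multiplicities.  In Section~\ref{blowup} we build the blow-up and
reduce our theorems to multiplicity estimates, which are established in
Section~\ref{proofs}.  Section~\ref{limits} gives restrictions on zero
sets that hold over all division rings, and completes the proof of
Corollary~\ref{dream}.

\begin{notation}
We write $\N$ for the set of nonnegative integers.  Enlarging $k$ only
strengthens our theorems, so from now on $k$ is algebraically closed.  A
\emph{division $k$-algebra} is a division ring containing $k$ in its
center; it may have infinite dimension.  We fix $m\ge3$ and
$c_1,\dots,c_m\in k^\times$.  For a tuple
$\lambda=(\lambda_1,\dots,\lambda_m)$ of nonzero elements of a division
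$k$-algebra, we put
\[
\cZ(\lambda):=\{n\in\Z:c_1\lambda_1^n+\dots+c_m\lambda_m^n=0\}.
\]
We also fix distinct $s_1,\dots,s_m\in k$ and put
$\delta_i:=\prod_{l\ne i}(s_i-s_l)$.

For $Z\subset\Z$, we denote by $hZ$ the set of sums of exactly $h$
elements of $Z$, and by $Z_{\le h}$ the set of sums of at most $h$
elements.  Repetitions are allowed, and the empty sum $0$ belongs to
$Z_{\le h}$.  For a multi-index $a$ we write $|a|=\sum_ja_j$.
\end{notation}


\section{Division rings and degree functions}
\label{division}

Throughout this section, $X$ is a smooth irreducible quasiprojective
variety over $k$, and all sheaves are coherent.

\begin{defi}
A \emph{degree function} on $X$ is a homomorphism
$\deg_X\colon\Pic(X)\to\Z$ which is nonnegative on the class of every
effective divisor.
\end{defi}

Fix a degree function.  For a sheaf $M$, put
\[
\theta(M):=\rk(M)+\deg_X(\det M)\in\Z.
\]
This is additive in short exact sequences.  The determinant of a torsion
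sheaf is the class of an effective divisor, so $\theta\ge0$ on torsion
sheaves.  Let $\cT$ be the class of sheaves all of whose quotients have
$\theta\ge0$, and let $\cF$ be the class of sheaves with no nonzero
subsheaf in $\cT$.  Note that $\cT$ contains every torsion sheaf and
every line bundle of degree at least $-1$.

\begin{lemma}
\label{torsion pair}
The pair $(\cT,\cF)$ is a torsion pair: there are no nonzero maps from a
sheaf in $\cT$ to a sheaf in $\cF$, and every sheaf has a subsheaf in
$\cT$ with quotient in $\cF$.  Moreover $\theta(M)<0$ for every nonzero
$M\in\cF$.
\end{lemma}

\begin{proof}
The class $\cT$ is closed under quotients, which gives the statement
about maps.  It is closed under extensions, since a quotient of an
extension is an extension of quotients.  As $X$ is noetherian, every
sheaf has a maximal subsheaf in $\cT$, and the quotient by this subsheaf
lies in $\cF$.

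Suppose that some nonzero $M\in\cF$ has $\theta(M)\ge0$, and choose one
of least rank.  Since $M\notin\cT$, there is a subsheaf $M'$ with
$\theta(M/M')<0$.  Then $M/M'$ is not torsion, so $\rk M'<\rk M$.  But
$M'\in\cF$ and $\theta(M')>0$, which contradicts the choice of $M$.
\end{proof}

\begin{prop}
\label{quotient}
There are a $k$-linear abelian category $\cQ$ and a $k$-linear functor
$\cT\to\cQ$ with the following properties.
\begin{enumerate}
\item[(i)] The ring $D:=\End_{\cQ}(\OO_X)$ is a division $k$-algebra.
\item[(ii)] If $0\to K\to M\to M'\to0$ is an exact sequence of sheaves in
$\cT$ and $\theta(K)=0$, then $M\to M'$ becomes an isomorphism in $\cQ$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cB$ be the full subcategory of the bounded derived category of $X$
consisting of the complexes $M$ with $H^{-1}(M)\in\cF$, with
$H^0(M)\in\cT$, and with no other cohomology.  For any torsion pair, this
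category is the heart of a $t$-structure
\cite[Chapter~I, Proposition~2.1]{HRS}.  Thus $\cB$ is abelian, it
contains $\cT$, and its short exact sequences are the distinguished
triangles whose three terms lie in $\cB$.  The function
\[
\theta(M):=\theta(H^0(M))-\theta(H^{-1}(M))
\]
is therefore additive on $\cB$.  It is nonnegative by
Lemma~\ref{torsion pair}.  Hence the objects with $\theta=0$ form a Serre
subcategory $\cN$ of $\cB$.

Let $\cQ:=\cB/\cN$ be the quotient category \cite[Chapter~III]{Gabriel}.
The functor $\cB\to\cQ$ is exact, it sends precisely the objects of $\cN$
to zero, and every subobject in $\cQ$ of an object of $\cB$ comes from a
subobject in $\cB$.  The sequence in (ii) is exact in $\cB$ and has
$K\in\cN$, which proves (ii).  Since $\theta(\OO_X)=1$, the object
$\OO_X$ is nonzero in $\cQ$.  If $M$ is a subobject of $\OO_X$ in $\cB$,
then $\theta(M)$ and $\theta(\OO_X/M)$ are nonnegative integers with sum
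$1$, so one of them vanishes.  Thus $\OO_X$ is simple in $\cQ$, and (i)
follows from Schur's lemma.
\end{proof}

Now suppose that we are also given a morphism $\pi\colon X\to\bP^1$.  We
write $\OO_X(e)$ for $\pi^*\OO_{\bP^1}(e)$ and $s$ for the coordinate on
$\bA^1\subset\bP^1$.  We trivialize $\OO_{\bP^1}(e)$ over $\bA^1$ so that
its global sections are the polynomials in $s$ of degree at most $e$.
Sections of $\OO_X(e)$ then become functions on $\pi^{-1}(\bA^1)$.  The
next result is a form of Lagrange interpolation with coefficients in $D$.

\begin{prop}
\label{Lagrange}
Assume that $\deg_X\OO_X(1)=1$.  Let $E_1,\dots,E_m$ be prime divisors on
$X$ with $\deg_XE_i=1$ and $\pi(E_i)=\{s_i\}$.  Then there are
$k$-algebra homomorphisms $\iota_i\colon H^0(E_i,\OO_{E_i})\to D$ such
that the following hold for all $f_i\in H^0(E_i,\OO_{E_i})$.
\begin{enumerate}
\item[(i)] If some $g\in H^0(X,\OO_X(m-2))$ restricts to $f_i$ on $E_i$
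for every $i$, then $\sum_i\delta_i^{-1}\iota_i(f_i)=0$.
\item[(ii)] If $\sum_i\delta_i^{-1}\iota_i(f_i)=0$, then there are an
effective divisor $F$ of degree zero, containing no $E_i$, and a rational
section $g$ of $\OO_X(m-2)$ with poles bounded by $F$, such that $g$
restricts to $f_i$ on $E_i$ for every $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\cE:=\bigoplus_i\OO_{E_i}$.  The restriction map
$\beta_i\colon\OO_X\to\OO_{E_i}$ has kernel $\OO_X(-E_i)$, and the
surjection
\[
\alpha:=(1,s,\dots,s^{m-2})\colon\OO_X^{m-1}\longrightarrow\OO_X(m-2)
\]
has kernel $\OO_X(-1)^{m-2}$.  These kernels lie in $\cT$ and have
$\theta=0$.  Hence $\alpha$, the $\beta_i$, and
$\beta:=\bigoplus_i\beta_i\colon\OO_X^m\to\cE$ are isomorphisms in $\cQ$.
Viewing $f_i$ as an endomorphism of $\OO_{E_i}$, we define
$\iota_i(f_i):=\beta_i^{-1}f_i\beta_i\in D$.

Let $\rho\colon\OO_X(m-2)\to\cE$ be the restriction map, and let
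$f\colon\OO_X\to\cE$ be the section $(f_1,\dots,f_m)$.  Consider the
nonzero morphism
\[
\psi:=(\delta_1^{-1},\dots,\delta_m^{-1})\circ\beta^{-1}\colon
\cE\longrightarrow\OO_X
\]
in $\cQ$.  By definition $\psi f=\sum_i\delta_i^{-1}\iota_i(f_i)$.  The
morphism $\beta^{-1}\rho\alpha$ is the matrix $(s_i^j)$, and
$\sum_i\delta_i^{-1}s_i^j=0$ for $0\le j\le m-2$.  Thus
$\psi\rho\alpha=0$, and so $\psi\rho=0$.  In the situation of (i) we have
$f=\rho g$, whence $\psi f=0$.

For (ii), assume that $\psi f=0$, and let $K$ be the kernel of the map of
sheaves
\[
\phi:=(\rho,-f)\colon\OO_X(m-2)\oplus\OO_X\longrightarrow\cE.
\]
This map is surjective because the $E_i$ are disjoint.  Hence
$\theta(K)=(m-1)+1-m=0$.  Since $\psi\phi=0$, the map $\phi$ is not an
isomorphism in $\cQ$, so $K\notin\cT$ by
Proposition~\ref{quotient}(ii).  Therefore $K$ has a subsheaf $L$ with
$\theta(K/L)<0$, or equivalently $\theta(L)\ge1$.  Now $K$ is torsion-free
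of rank two, $L$ is nonzero, and $K/L$ is not torsion.  So $L$ has rank
one.

The double dual $L^{\vee\vee}$ is a line bundle, it is a subsheaf of
$\OO_X(m-2)\oplus\OO_X$, and it agrees with $L$ outside a closed set of
codimension at least two.  As $\cE$ has no nonzero local sections
supported in such a set, $L^{\vee\vee}\subset K$.  We may therefore assume
that $L$ is a line bundle, with $\deg_XL\ge0$.

If the projection $L\to\OO_X$ were zero, then $L$ would be a subsheaf of
$\ker\rho=\OO_X(m-2)(-\sum_iE_i)$.  This is impossible, since that line
bundle has degree $-2$.  So the projection identifies $L$ with
$\OO_X(-F)$ for an effective divisor $F$.  From $\deg_XL\ge0$ we get
$\deg_XF=0$, and then $F$ cannot contain any $E_i$.  The other projection
$\OO_X(-F)\to\OO_X(m-2)$ is a rational section $g$ with poles bounded by
$F$, and the inclusion $L\subset K$ says that $g$ restricts to $f_i$ on
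$E_i$.
\end{proof}


\section{Some reductions}
\label{reductions}

We first show that it is enough to control the zero set in a bounded
interval.

\begin{lemma}
\label{ultra}
Let $Z^-\subset Z^+\subset\Z$.  Suppose that for every large $N$ there is
a tuple $\lambda^{(N)}$ of nonzero elements of a division $k$-algebra
$D_N$ such that
\[
Z^-\cap[-N,N]\subset\cZ(\lambda^{(N)})\cap[-N,N]\subset Z^+.
\]
Then $Z^-\subset\cZ(\lambda)\subset Z^+$ for some tuple $\lambda$ of
nonzero elements of a division $k$-algebra.
\end{lemma}

\begin{proof}
Let $D$ be the ultraproduct of the $D_N$ with respect to a nonprincipal
ultrafilter, and let $\lambda_i$ be the class of $(\lambda_i^{(N)})_N$.
Then $D$ is a division $k$-algebra and $\lambda_i\ne0$.  An integer $n$
lies in $\cZ(\lambda)$ exactly when the set of $N$ with
$n\in\cZ(\lambda^{(N)})$ belongs to the ultrafilter.  This set is
cofinite if $n\in Z^-$ and finite if $n\notin Z^+$.
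\end{proof}

The remaining results of this section concern polynomials in commuting
variables $x_1,\dots,x_N$, where $x_j$ is given an integer \emph{weight}
$n_j$.  A polynomial $C\in k[x_1,\dots,x_N]$ is \emph{isobaric} if all
its monomials have the same weight, which we denote by $\wt(C)$.  We
write $\mu(C)$ for the multiplicity of $C$ at the point $(1,\dots,1)$,
with $\mu(0)=\infty$.

The next lemma replaces multiplicities along $m$ curves by the
multiplicity at one point.  Choose positive integers $r_1,\dots,r_N$, and
let $\Deg$ be the degree on $k[s,x_1,\dots,x_N]$ for which $\Deg s=1$ and
$\Deg x_j=r_j$.

\begin{lemma}
\label{one point}
Let $b_{ij}\in k^\times$ for $1\le i\le m$ and $1\le j\le N$.  Suppose
that a nonzero polynomial $P\in k[s,x_1,\dots,x_N]$ has multiplicity at
least $\nu_i$ at the point
\[
p_i(t):=(s_i,b_{i1}t^{n_1},\dots,b_{iN}t^{n_N})
\]
for every $i$ and every $t\in k^\times$.  Write $P=\sum_aP_a(s)x^a$.
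Then there is a nonzero isobaric $C\in k[x_1,\dots,x_N]$, involving only
monomials $x^a$ with $P_a\ne0$, such that
\[
\Deg C-m\,\mu(C)\le\Deg P-\sum_{i=1}^m\nu_i.
\]
\end{lemma}

\begin{proof}
Let $P^{(w)}$ be the sum of the terms $P_ax^a$ for which $x^a$ has weight
$w$.  For each $t\in k^\times$, the polynomial
$P(s,t^{n_1}x_1,\dots,t^{n_N}x_N)=\sum_wt^wP^{(w)}$ has multiplicity at
least $\nu_i$ at $p_i(1)$.  Since $k$ is infinite, the same holds for each
$P^{(w)}$.  Replacing $P$ by a nonzero $P^{(w)}$, we may assume that all
the monomials $x^a$ with $a$ in $\Sigma:=\{a:P_a\ne0\}$ have the same
weight.

Among the nonzero polynomials $C=\sum_{a\in\Sigma}\gamma_ax^a$ with
$\gamma_a\in k$, choose one for which $d:=\mu(C)$ is largest.  The Taylor
coefficients of such a polynomial at $(1,\dots,1)$ are the sums
$\sum_a\gamma_a\binom a\kappa$, where
$\binom a\kappa=\prod_j\binom{a_j}{\kappa_j}$.  By the choice of $d$, no
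nonzero vector $(\gamma_a)$ makes all these sums with $|\kappa|\le d$
vanish.  Hence the functions $a\mapsto\binom a\kappa$ with $|\kappa|\le d$
span the space of all functions $\Sigma\to k$.

Choose $a^*\in\Sigma$ with $\Deg x^{a^*}$ maximal.  The Hasse derivative
$\partial^{[\kappa]}$ in the variables $x_j$ satisfies
$x^\kappa\partial^{[\kappa]}x^a=\binom a\kappa x^a$.  So some $k$-linear
combination of the operators $x^\kappa\partial^{[\kappa]}$ with
$|\kappa|\le d$ sends $P$ to the single term $P_{a^*}(s)x^{a^*}$.  These
operators lower multiplicities by at most $d$, and $x^{a^*}$ does not
vanish at $p_i(1)$.  Thus $P_{a^*}$ vanishes to order at least $\nu_i-d$
at $s_i$.  Summing over $i$ gives
\[
\sum_{i=1}^m\nu_i-md\le\deg P_{a^*}\le\Deg P-\Deg x^{a^*}
\le\Deg P-\Deg C.\qedhere
\]
\end{proof}

\begin{defi}
Let $W$ be a nonempty finite set of positive integers.  We denote by
$R_W$ the polynomial ring over $k$ with one variable of weight $n$ for
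each $n\in W$.  We let $\sigma(W)$ be the supremum of $\mu(C)/\deg C$
over all nonconstant isobaric $C\in R_W$, where $\deg$ is the usual total
degree.
\end{defi}

\begin{lemma}
\label{new variable}
Let $n\notin W$ be a positive integer, and write $R_{W\cup\{n\}}=R_W[y]$.
Let $C\in R_W[y]$ be nonzero and isobaric, and let $C_0\in R_W$ be the
coefficient of the lowest power of $y$ occurring in $C$.  Then
\[
\mu(C)\le\mu(C_0)+\frac{\wt(C_0)}{n}.
\]
In particular, $\sigma(W\cup\{n\})\le\sigma(W)+(\max W)/n$.
\end{lemma}

\begin{proof}
Dividing by a power of $y$ does not change $\mu(C)$, so we may assume
that $C_0=C|_{y=0}$.  Let $d$ be the degree of $C$ in $y$.  All weights
are positive, so $dn\le\wt(C)=\wt(C_0)$.  Write
$C=\sum_{l=0}^dA_l(y-1)^l$ with $A_l\in R_W$.  Then
$\mu(A_l)\ge\mu(C)-l$, and therefore $C_0=\sum_l(-1)^lA_l$ has
$\mu(C_0)\ge\mu(C)-d$.  The last assertion follows because
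$\wt(C_0)\le(\max W)\deg C_0$ and $\deg C_0\le\deg C$.
\end{proof}


\section{The blow-up of monomial curves}
\label{blowup}

In this section we fix a factorization $m-2=hr$ into positive integers.
Theorem~\ref{main} will use $h=1$, and Theorem~\ref{sums} will use $r=1$.

\begin{prop}
\label{finite case}
Let $W=\{n_1,\dots,n_N\}$ be a set of $N\ge2$ positive integers with
greatest common divisor $1$, and assume that $\sigma(W)\le r/m$.  Then
there is a tuple $\lambda$ of nonzero elements of a division $k$-algebra
with the following properties.
\begin{enumerate}
\item[(i)] We have $hW\subset\cZ(\lambda)$.
\item[(ii)] For each $n\in\cZ(\lambda)$ there are nonzero isobaric
$A,B\in R_W$ such that
\begin{gather*}
n=\wt(A)-\wt(B),\qquad r\deg B=m\,\mu(B),\\
\deg A\le\deg B+h,\qquad\mu(A-B)>\mu(B).
\end{gather*}
\end{enumerate}
\end{prop}

\begin{proof}
Write $R_W=k[x_1,\dots,x_N]$, where $x_j$ has weight $n_j$, and put
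$\Deg s=1$ and $\Deg x_j=r$.  The hypothesis says that
\begin{equation}
\label{hyp}
\Deg C-m\,\mu(C)\ge0\quad\text{for every nonzero isobaric }C\in R_W.
\end{equation}

\emph{The variety.}
Let $Y\to\bP^1$ be the total space of the vector bundle
$\OO_{\bP^1}(r)^N$.  Over $\bA^1$ it is the affine space with coordinates
$s,x_1,\dots,x_N$.  The group $\Pic(Y)$ is freely generated by
$\OO_Y(1)$, and
\[
H^0(Y,\OO_Y(e))=\bigoplus_aH^0\bigl(\bP^1,\OO_{\bP^1}(e-r|a|)\bigr)x^a
=\{P\in R_W[s]:\Deg P\le e\}.
\]
Choose $b_i\in k^\times$ with $b_i^h=c_i\delta_i$, and let
$\Gamma_i\subset Y$ be the image of
\[
p_i\colon\bG_m\to Y,\qquad p_i(t)=(s_i,b_it^{n_1},\dots,b_it^{n_N}).
\]
Since $\gcd W=1$, some Laurent monomial $\tau_i$ in the $x_j/b_i$
satisfies $\tau_i(p_i(t))=t$.  So $p_i$ is an isomorphism onto the smooth
locally closed curve $\Gamma_i$.  It extends to a finite map on $\bA^1$,
so the closure of $\Gamma_i$ contains only one further point, namely
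$(s_i,0,\dots,0)$.  Remove these $m$ points from $Y$, and let $X$ be the
blow-up of what remains along the disjoint smooth curves
$\Gamma_1,\dots,\Gamma_m$.  These have codimension $N\ge2$.  Hence $X$ is
smooth, and $\Pic(X)$ is freely generated by $\OO_X(1)$ and the
exceptional divisors $E_1,\dots,E_m$.  Define $\deg_X\colon\Pic(X)\to\Z$
by
\[
\deg_X\OO_X(1)=\deg_XE_1=\dots=\deg_XE_m=1.
\]
We will use two standard facts about this blow-up.  First,
$H^0(X,\OO_X(e))=H^0(Y,\OO_Y(e))$, since $Y$ is normal.  Second, if a
function is regular near $\Gamma_i$ and its pullback vanishes to order
$\nu$ along $E_i$, then it lies in the $\nu$-th power of the ideal of
$\Gamma_i$.  It therefore has multiplicity at least $\nu$ at every point
of $\Gamma_i$.

\emph{Positivity.}
Let $F$ be an effective divisor on $X$ containing no $E_i$.  It is the
strict transform of an effective divisor on $Y$, which is cut out by some
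nonzero $Q\in H^0(Y,\OO_Y(e))$.  On $X$ the divisor of $Q$ is
$F+\sum_i\nu_iE_i$ with $\nu_i\ge0$, so
\begin{equation}
\label{degree of F}
\deg_XF=e-\sum_{i=1}^m\nu_i.
\end{equation}
Since $\Deg Q\le e$, Lemma~\ref{one point} and \eqref{hyp} show that this
is nonnegative.  Thus $\deg_X$ is a degree function, and
Proposition~\ref{Lagrange} applies.  The coordinate $t$ on $\Gamma_i$
pulls back to a unit on $E_i$, and we put
\[
\lambda_i:=\iota_i(t)\in D^\times.
\]
For $n\in\Z$ and $f_i:=b_i^ht^n$ we then have
\begin{equation}
\label{power sum}
\sum_{i=1}^m\delta_i^{-1}\iota_i(f_i)=\sum_{i=1}^mc_i\lambda_i^n.
\end{equation}

\emph{Proof of} (i).
If $n\in hW$, then there is a monomial $x^a$ of weight $n$ with $|a|=h$.
It is a section of $\OO_X(m-2)$, and it restricts to $b_i^ht^n$ on $E_i$.
By Proposition~\ref{Lagrange}(i) and \eqref{power sum}, we get
$n\in\cZ(\lambda)$.

\emph{Proof of} (ii).
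Let $n\in\cZ(\lambda)$, and let $F$ and $g$ be given by
Proposition~\ref{Lagrange}(ii) for $f_i=b_i^ht^n$.  Attach $Q$, $e$ and
$\nu_i$ to $F$ as above.  By \eqref{degree of F} we have
$e=\sum_i\nu_i$.  The product $P:=gQ$ is a regular section of
$\OO_X(e+m-2)$, so it is a polynomial with $\Deg P\le e+m-2$.  The
function
\[
P-b_i^h\tau_i^nQ=(g-b_i^h\tau_i^n)Q
\]
is regular near $\Gamma_i$ and vanishes to order at least $\nu_i+1$ along
$E_i$.

Introduce a new variable $y$ of weight $n$, with $\Deg y=m-2$.  The
nonzero polynomial
\[
P-yQ=(P-b_i^h\tau_i^nQ)-(y-b_i^h\tau_i^n)Q
\]
has multiplicity at least $\nu_i+1$ at each of the points
$(p_i(t),b_i^ht^n)$, and $\Deg(P-yQ)\le e+m-2$.  By
Lemma~\ref{one point} there is a nonzero isobaric polynomial $C=A-yB$,
with $A,B\in R_W$, such that
\[
\Deg C-m\,\mu(C)\le(e+m-2)-(e+m)=-2.
\]
Here $B\ne0$, by \eqref{hyp}.  Writing $C=(A-B)-(y-1)B$, we see that
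\begin{equation}
\label{two formulas}
\begin{split}
\mu(C)&=\min\{\mu(A-B),\ \mu(B)+1\},\\
\Deg C&=\max\{\Deg A,\ \Deg B+m-2\}.
\end{split}
\end{equation}
Applying \eqref{hyp} to $B$ now gives
\[
0\le\Deg B-m\,\mu(B)\le\bigl(\Deg C-(m-2)\bigr)-m\bigl(\mu(C)-1\bigr)\le0.
\]
So equality holds throughout.  Thus $r\deg B=m\,\mu(B)$, and also
$\Deg C=\Deg B+hr$ and $\mu(C)=\mu(B)+1$.  By \eqref{two formulas}, the
last two equalities give $\deg A\le\deg B+h$ and $\mu(A-B)>\mu(B)$.  In
particular $A\ne0$, and $\wt(A)=n+\wt(B)$ because $C$ is isobaric.
\end{proof}

When the inequality on $\sigma$ is strict, the conclusion simplifies and
the condition on the greatest common divisor can be dropped.

\begin{cor}
\label{criterion}
Let $Z$ be a nonempty set of positive integers such that $\sigma(W)<r/m$
for every nonempty finite $W\subset Z$.  Then there is a tuple $\lambda$
of nonzero elements of a division $k$-algebra with
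$hZ\subset\cZ(\lambda)\subset Z_{\le h}$.
\end{cor}

\begin{proof}
Let $N\ge\min Z$.  By Lemma~\ref{new variable}, we can choose a prime
$n^*>N$ so large that $W:=(Z\cap[1,N])\cup\{n^*\}$ satisfies
$\sigma(W)<r/m$.  Let $\lambda^{(N)}$ be the tuple which
Proposition~\ref{finite case} attaches to $W$.  In part (ii) of that
proposition, the equality $r\deg B=m\,\mu(B)$ forces $B$ to be constant.
Then $n$ is the weight of a polynomial of degree at most $h$.  Hence
$hW\subset\cZ(\lambda^{(N)})\subset W_{\le h}$.  Since $W$ and $Z$ have
the same elements up to $N$, Lemma~\ref{ultra} applies with $Z^-=hZ$ and
$Z^+=Z_{\le h}$.
\end{proof}


\section{Proof of our main results}
\label{proofs}

For Theorem~\ref{main} we take $h=1$ and $r=m-2$, and we must arrange
that $Z\subset\cZ(\lambda)\subset Z\cup\{0\}$.

\subsection{Proofs of Theorem~\ref{main}(a) and Theorem~\ref{sums}}
Both follow from one estimate.

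\begin{lemma}
\label{lacunary}
Let $q>1$, and let $W=\{n_1<\dots<n_N\}$ be a set of positive integers
with $n_{j+1}\ge qn_j$ for all $j<N$.  Then $\sigma(W)<1/(q-1)$.
\end{lemma}

\begin{proof}
We claim that every nonzero isobaric $C\in R_W$ contains a monomial $x^a$
such that
\[
\mu(C)\le\sum_{1\le i<j\le N}\frac{a_in_i}{n_j}.
\]
If $N=1$ then $C$ is a single term and $\mu(C)=0$.  If $N>1$, let $C_0$
be the coefficient of the lowest power $x_N^{a_N}$ occurring in $C$, and
let $x_1^{a_1}\cdots x_{N-1}^{a_{N-1}}$ be the monomial of $C_0$ given by
induction.  Then $\wt(C_0)=\sum_{i<N}a_in_i$, and the claim follows from
Lemma~\ref{new variable}.  Since $n_i/n_j\le q^{i-j}$ and
$|a|\le\deg C$, we conclude that
$\sigma(W)\le\sum_{l=1}^{N-1}q^{-l}<1/(q-1)$.
\end{proof}

For $q=2+\frac2{m-2}$ we have $1/(q-1)=(m-2)/m$.  So
Corollary~\ref{criterion} with $h=1$ proves Theorem~\ref{main}(a).  For
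$q=m+1$ we have $1/(q-1)=1/m$, and Corollary~\ref{criterion} with $r=1$
proves Theorem~\ref{sums}.

\subsection{Proof of Theorem~\ref{main}(b)}
Here $\sigma(W)$ can equal $r/m$, so we use
Proposition~\ref{finite case} directly.  Let $W=\{n_1,\dots,n_N\}$ with
$N\ge2$.  Then $\gcd W=1$, since $n_1=1$.  For $j<N$ put
\[
q_j:=n_{j+1}/n_j\qquad\text{and}\qquad v_j:=x_j^{q_j}-x_{j+1}.
\]
Thus $q_j\ge2$, we have $rq_j\ge m$, and $v_j$ is isobaric.

Consider the products $v^\kappa x^a$ with $\kappa\in\N^{N-1}$ and
$a\in\N^N$, where $a_j<q_j$ for all $j<N$.  The part of highest degree of
such a product is a monomial, and each monomial arises exactly once in
this way.  So these products form a basis of $R_W$, and the degree of a
linear combination is the largest degree $\sum_jq_j\kappa_j+|a|$ of a
product occurring in it.  Because $a_j<q_j$ for $j<N$, the weight of $x^a$
determines $a$.  Hence in the expansion of a nonzero isobaric polynomial
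$C$ each $\kappa$ occurs at most once, say
\[
C=\sum_\kappa\gamma_\kappa v^\kappa x^{a(\kappa)}.
\]

The $v_j$ vanish at $(1,\dots,1)$.  Their linear parts
$\ell_j=q_j(x_j-1)-(x_{j+1}-1)$ at this point are linearly independent in
every characteristic.  It follows that $\mu(C)$ is the least value of
$|\kappa|$ with $\gamma_\kappa\ne0$, and that the lowest-order part of
the Taylor expansion of $C$ is
\begin{equation}
\label{initial}
\sum_{|\kappa|=\mu(C)}\gamma_\kappa\ell^\kappa.
\end{equation}
For any $\kappa$ with $\gamma_\kappa\ne0$ and $|\kappa|=\mu(C)$, we have
\begin{equation}
\label{chain}
m\,\mu(C)\le r\sum_jq_j\kappa_j\le r\bigl(\deg C-|a(\kappa)|\bigr).
\end{equation}
Thus $\sigma(W)\le r/m$, and Proposition~\ref{finite case} gives a tuple
$\lambda$ with $W\subset\cZ(\lambda)$.

Let $n\in\cZ(\lambda)$, and let $A$ and $B$ be as in
Proposition~\ref{finite case}(ii).  Choose a product $v^\kappa x^a$
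occurring in $B$ with $|\kappa|=\mu(B)$.  Since $r\deg B=m\,\mu(B)$, the
inequalities \eqref{chain} for $B$ give $a=0$ and
$\deg B=\sum_jq_j\kappa_j$.  Since $\mu(A-B)>\mu(B)$, the polynomials $A$
and $B$ have the same lowest-order part \eqref{initial}.  So a product
$v^\kappa x^{a'}$ with the same $\kappa$ occurs in $A$.  From
$\deg A\le\deg B+1$ we get $|a'|\le1$, and hence
\[
n=\wt(A)-\wt(B)=\wt(x^{a'})\in W\cup\{0\}.
\]
We have shown that $W\subset\cZ(\lambda)\subset W\cup\{0\}$.  Letting $N$
grow and applying Lemma~\ref{ultra} proves Theorem~\ref{main}(b).

\subsection{Proof of Theorem~\ref{main}(c)}
Let $\bT\subset\bC$ be the unit circle.  The following property of
interpolation sets is well known (see \cite[Chapter~3]{GH}); we include
the short proof.

\begin{lemma}
\label{Baire}
For each interpolation set $S$ there is a positive integer $L$ with the
following property.  For every $z\in\bT^S$ there are
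$\gamma_1,\dots,\gamma_L\in\bC$ and $t_1,\dots,t_L\in\bT$ such that
$\bigl|z_n-\sum_l\gamma_lt_l^n\bigr|\le\frac12$ for all $n\in S$.
\end{lemma}

\begin{proof}
Let $K_j$ be the set of $z\in\bT^S$ which lie within $1/8$, uniformly on
$S$, of a sum $\sum_{l=1}^j\gamma_lt_l^n$ with $t_l\in\bT$ and
$|\gamma_l|\le j$.  These sets are compact in the product topology, they
increase with $j$, and they cover the compact group $\bT^S$.  By Baire's
theorem some $K_j$ has nonempty interior, so finitely many of its
translates cover $\bT^S$.  After increasing $j$, we get $\bT^S=K_jK_j$.
Multiplying two approximations gives a sum with $j^2$ terms and error at
most $\frac18+\frac98\cdot\frac18<\frac12$.
\end{proof}

Let $L$ be the integer attached to $S=Z\cup\{0\}$.  We will show that
\begin{equation}
\label{interpolation bound}
\sigma(W)\le1-\frac1{7L}\quad\text{for every nonempty finite }W\subset Z.
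\end{equation}
For $m>14L$ the right side is less than $(m-2)/m$, so
Theorem~\ref{main}(c) will follow from Corollary~\ref{criterion}.

Let $C\in R_W$ be isobaric of degree $e\ge1$, and put $\mu:=\mu(C)$.  The
coefficients of $C$ generate a field which embeds in $\bC$, so we may
assume that they are complex.  Homogenize $C$ with a new variable of
weight $0$.  This gives an isobaric form $G$ of degree $e$ on
$\bC^{W\cup\{0\}}$.  It has multiplicity $\mu$ at $(1,\dots,1)$, and
hence at each point $\xi_t:=(t^n)_{n\in W\cup\{0\}}$ with $t\in\bT$.
Therefore, for any vector $z$, the polynomial
\[
G(z+\zeta\xi_t)=\zeta^eG(\xi_t+\zeta^{-1}z)
\]
has degree at most $e-\mu$ in $\zeta$.  Consequently
$G(z+\sum_{l=1}^L\zeta_l\xi_{t_l})$ has degree at most $e-\mu$ in each
$\zeta_l$.

Let $M>0$ be the maximum of $|G|$ on the closed unit polydisc.  It is
attained at a point $z$ whose coordinates all lie in $\bT$.  By
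Lemma~\ref{Baire} there is a vector $\xi=\sum_{l=1}^L\gamma_l\xi_{t_l}$
with $\|z-\xi\|_\infty\le\frac12$.  The polynomial
$g(\zeta):=G(z-\zeta\xi)$ has degree at most $d:=L(e-\mu)$.  On the
circle $|\zeta-1|=\frac16$ we have
$\|z-\zeta\xi\|_\infty\le\frac12+\frac16\cdot\frac32=\frac34$, and so
$|g(\zeta)|\le(3/4)^eM$.  The maximum principle for
$g(\zeta)/(\zeta-1)^d$ outside this circle now gives
\[
M=|g(0)|\le6^d(3/4)^eM.
\]
Since $6<(4/3)^7$, it follows that $e\le7d=7L(e-\mu)$.  This proves
\eqref{interpolation bound}, and with it Theorem~\ref{main}(c).


\section{Restrictions on zero sets}
\label{limits}

\subsection{The powers of two}

\begin{proof}[Proof of Corollary~\ref{dream}]
If $q\ge3$, apply Theorem~\ref{main}(b) over $\Q$ with $m=3$, with
$(c_1,c_2,c_3)=(1,1,-1)$, and with $Z$ the set of powers of $q$.  Since
$1\in Z$ we have $\lambda_3=\lambda_1+\lambda_2$, so we can take
$x=\lambda_1$ and $y=\lambda_2$.

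Suppose that $x$ and $y$ exist for $q=2$.  The equation for $n=2$ gives
$xy=-yx$, so $x^2$ commutes with $y$.  Then
$(x+y)^4=(x^2+y^2)^2=x^4+2x^2y^2+y^4$, and the equation for $n=4$ forces
$x=0$ or $y=0$.  But then the equation holds for every $n\ge1$, a
contradiction.
\end{proof}

In particular, for $m=3$ the lower bound on the ratios in
Theorem~\ref{main}(b) is best possible.  For $m\ge4$ that bound is
automatic.

\subsection{A weak form of Theorem~\ref{SML}}
Over any division ring, the zeros lying outside arithmetic progressions
are sparse.  The proof below is a quantitative version of the descending
chain argument that gives density zero for noetherian spaces \cite{BGT}.
Its initial case is the stabilizer argument used over fields in
\cite[Section~5.2]{GTZ}.

After discarding finitely many terms, a linear recurrence either vanishes
identically or satisfies a relation whose last coefficient is nonzero.
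In the second case it extends uniquely to a sequence indexed by $\Z$, and
if its order is one then it has no zeros.

\begin{prop}
\label{sparse}
Let $(u_n)_{n\in\Z}$ satisfy a recurrence of order $m\ge2$ over a
division ring $D$, with $a_m\ne0$.  Then its zero set is the union of
finitely many residue classes and a set having
$O\bigl(N^{1-2^{2-m}}\bigr)$ elements among any $N$ consecutive integers.
For $m=2$ the latter set is finite.
\end{prop}

\begin{proof}
The companion matrix is an automorphism $T$ of the right vector space
$D^m$.  For a vector $v$ and a subspace $H$, put
$S(H):=\{n\in\Z:T^nv\in H\}$.  The zero set is of this form, with
$\dim H=m-1$.

For $d\ge1$ let $U_d$ be the span of the vectors $T^{dn}v$ with $n\in\Z$,
and choose $d$ with $\dim U_d$ minimal.  Then $U_{dd'}=U_d$ for all
$d'\ge1$.  So if $S(H)$ contains $a+dd'\Z$, then $T^aU_d\subset H$, and
$S(H)$ contains $a+d\Z$.  Treating each class $a+d\Z$ separately, with
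$(T^d,T^av)$ in place of $(T,v)$, we are reduced to the following claim.
If $j\ge1$, if $\dim H\le j$, and if $S(H)$ contains no residue class,
then $S(H)$ has at most $4N^{1-2^{1-j}}$ elements among any $N$
consecutive integers.

We may assume that $S(H)$ is nonempty.  Then $v\ne0$, and $T^aH\ne H$ for
all $a\ge1$, since otherwise $S(H)$ would contain a residue class.  Thus
$H\cap T^{-a}H$ has dimension less than $j$, and
\[
S(H)\cap(S(H)-a)=S(H\cap T^{-a}H).
\]
If $j=1$ then these sets are empty, so $S(H)$ has only one element.  If
$j\ge2$, let $M$ be the number of elements of $S(H)$ among $N$
consecutive integers.  Counting pairs of elements according to their
difference, we find by induction that
$M(M-1)\le2N\cdot4N^{1-2^{2-j}}$.  Hence
$M\le1+\sqrt8\,N^{1-2^{1-j}}\le4N^{1-2^{1-j}}$.
\end{proof}

\begin{remark}
Theorem~\ref{sums} shows that the bound in Proposition~\ref{sparse}
cannot be replaced by $o((\log N)^{m-2})$.  For $m\ge3$ we do not know
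whether it can be replaced by a power of $\log N$.
\end{remark}


\end{document}
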